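\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On Hermitian manifolds with nonpositive bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55 (Primary), 53C12, 53E30 (Secondary)}
\keywords{Chern connection, bisectional curvature, splitting theorem, Chern flat manifold, Hermitian curvature flow}

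\begin{abstract}
We prove a Hermitian version of Yau's splitting conjecture for compact manifolds of nonpositive bisectional curvature. The tangent bundle splits off a parallel flat foliation, whose leaves are covered by a complex Lie group and whose transverse canonical bundle is positive. The leaves are always closed in the universal cover. They are compact when the group is solvable, but not in general.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Yau conjectured that a compact K\"ahler manifold with nonpositive bisectional curvature has a finite cover which is a flat torus bundle over a manifold with ample canonical bundle. This was proved by Wu and Zheng \cite{WZ} for real analytic metrics, and by Liu \cite{Liu} for smooth ones. In particular, all the degeneracy of the curvature comes from a Euclidean de Rham factor.

The curvature condition makes sense for any Hermitian metric, if one uses the Chern connection $\nabla$. Writing $R$ for its curvature, the condition is $R_{X\overline XY\overline Y}\le 0$ for all vectors $X,Y$ of type $(1,0)$. It says that the cotangent bundle is Griffiths semipositive, and it is inherited by complex submanifolds. So it holds on every submanifold of a compact quotient of a complex Lie group, and many of these are not K\"ahler. The problem addressed here is: {\it what is the structure of a compact Hermitian manifold with nonpositive bisectional curvature?}

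As far as we know, the answer was available only in two extreme cases. If the first Chern Ricci form vanishes, then the metric is Chern flat, and the manifold is covered by a complex Lie group by Boothby's theorem \cite{Boothby}. If that form is negative definite at some point, then the canonical bundle is ample by a theorem of Lee \cite{Lee}. In between, the K\"ahler arguments do not apply. The curvature loses its symmetries, so the kernel of the Ricci form is not obviously a flat subbundle. The de Rham theorem also fails for connections with torsion.

Our first result covers all cases. Manifolds are connected throughout, and $T$ denotes the torsion of $\nabla$.

\begin{theorem}\label{thm-split}
Let $(M^n,g)$ be a compact Hermitian manifold with nonpositive bisectional curvature, and let $r$ be the maximal rank of its first Chern Ricci form. Then there is an orthogonal decomposition
$$T^{1,0}M=\cL\oplus\cN$$
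into $\nabla$-parallel holomorphic subbundles of ranks $n-r$ and $r$, with the following properties.
\begin{enumerate}
\item[(i)] $R_{X\overline WY\overline Z}=0$ whenever one of $X,W,Y,Z$ lies in $\cL$, and $T(X,Y)\in\cL$ whenever $Y\in\cL$.
\item[(ii)] $\cL$ is integrable. There is a simply-connected unimodular complex Lie group $G$ such that the universal cover of each leaf is holomorphically isometric to $G$ with a left-invariant Hermitian metric.
\item[(iii)] $g|_{\cN}$ is a transverse Hermitian metric of nonpositive bisectional curvature. The foliation also carries a transverse K\"ahler metric of negative Ricci curvature.
\end{enumerate}
\end{theorem}

The metric is only assumed to be smooth, and the conclusion concerns $g$ itself, not a deformation of it. The bundle $\cN$ need not be integrable (see \S\ref{sec-ex}), so one cannot expect a local product. The appropriate global notion is the following.

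\begin{definition}
A holomorphic map onto a complex orbifold is a {\em Seifert fibration} if near each fiber it is isomorphic to $(U\times F)/K\to U/K$. Here $U$ is a ball, $F$ is a connected complex manifold, and the finite group $K$ acts linearly on $U$ and freely on $F$.
\end{definition}

\begin{theorem}\label{thm-cover}
In the setting of Theorem \ref{thm-split}, the leaves of $\cL$ in the universal cover $\tM$ are the fibers of a Seifert fibration $\Phi:\tM\to N$. The orbifold $N$ has a complete $\pi_1(M)$-invariant K\"ahler metric of negative Ricci curvature. The closure of the image of $\pi_1(M)$ in the isometry group of this metric has semisimple (possibly zero) Lie algebra.
\end{theorem}

\begin{theorem}\label{thm-solv}
If moreover $G$ is solvable, then the leaves of $\cL$ in $M$ are compact. Thus $M$ is a Seifert fibration, with compact Chern flat fibers, over a projective orbifold of dimension $r$ with ample canonical bundle.
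\end{theorem}

\begin{corollary}\label{cor}
Let $(M^n,g)$ be a compact Hermitian manifold with nonpositive bisectional curvature. If $n\le3$, or if $M$ admits some K\"ahler metric, then the conclusion of Theorem \ref{thm-solv} holds.
\end{corollary}

For K\"ahler manifolds with nef cotangent bundle, H\"oring \cite{Hor} obtained a torus fibration assuming that the canonical bundle is semiample. Corollary \ref{cor} needs no such assumption. On the other hand, solvability cannot be dropped from Theorem \ref{thm-solv}, and the bound $n\le 3$ is sharp:

\begin{proposition}\label{prop-ex}
There is a compact Hermitian fourfold with nonpositive bisectional curvature, no finite cover of which admits a Chern flat metric or a nonconstant holomorphic map to a projective space.
\end{proposition}

So the literal Hermitian analogue of Yau's conjecture is false, and Theorems \ref{thm-split}--\ref{thm-solv} replace it. We do not claim that the multiple fibers in Theorem \ref{thm-solv} can be removed by a finite cover, as they can for K\"ahler metrics.

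The guiding idea comes from the work of Ni and Zheng \cite{NZ1,NZ2} on Chern connections with parallel torsion and curvature. They use the Bianchi identities to find a parallel holomorphic foliation in the kernel of the curvature, on which the torsion is a Lie bracket, and then apply Bochner arguments. For other uses of this bracket see \cite{LR,Ni}. In our setting neither $T$ nor $R$ is parallel, and the foliation has to be produced by a flow. It first appears as a parallel subbundle for the torsion twisted connection. The main new step is an integral formula (Lemma \ref{lem-key}), which shows that it is parallel and flat for the Chern connection as well.

Several other ideas are borrowed. The pinching estimate of Lemma \ref{lem-pinch} is a variant of Lee's \cite{Lee}, which follows Liu \cite{Liu} and B\"ohm--Wilking \cite{BW}. Ustinovskiy \cite{Ust} combined the twisted connection with a strong maximum principle in the case of nonnegative curvature. Lemma \ref{lem-abelian} adapts an argument of Nadel \cite{Nadel}; see \cite{WZ} for its use in the K\"ahler case and \cite{CT} for foliations. We give proofs of all these steps in the form needed here.

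In \S\ref{sec-prelim} we fix notation and state the theorems that we quote. The foliation is constructed in \S\ref{sec-flow}, and Theorem \ref{thm-split} is proved in \S\ref{sec-split}. The leaf space is studied in \S\ref{sec-leaf}, and \S\ref{sec-ex} contains the examples.

\section{The twisted connection and some classical theorems}\label{sec-prelim}

We extend $g=\langle\,,\rangle$ bilinearly and denote its K\"ahler form by $\omega$. In holomorphic coordinates,
$$\Gamma^p_{ik}=g^{p\bar q}\partial_ig_{k\bar q},\qquad T^p_{ik}=\Gamma^p_{ik}-\Gamma^p_{ki},\qquad R_{i\bar jk}{}^p=-\partial_{\bar j}\Gamma^p_{ik}.$$
We view the curvature as a $(1,1)$-form $\Theta$ with values in endomorphisms of $T^{1,0}M$. Thus $R_{X\overline WY\overline Z}=\langle\Theta(X,\overline W)Y,\overline Z\rangle$, and $\Theta(W,\overline X)$ is the adjoint of $\Theta(X,\overline W)$. For a unitary frame $\{e_k\}$, put
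$$\rho=-\tr\Theta,\qquad S=\sum_k\Theta(e_k,\overline e_k),\qquad PX=\sum_k\Theta(X,\overline e_k)e_k .$$
Hermitian forms are identified with real $(1,1)$-forms, so $\rho=\ii\partial\db\log\det g$ is minus the first Chern Ricci form. We write $|\cdot|$ for the operator norm. Nonpositive bisectional curvature implies
\begin{equation}\label{eq-init}
|\Theta(X,\overline X)|\le\rho(X,\overline X).
\end{equation}

If $h$ is a nonnegative Hermitian form and $|\Theta(X,\overline X)|\le3h(X,\overline X)$ for all $X$, then
\begin{equation}\label{eq-polar}
|\Theta(X,\overline W)|^2\le36\,h(X,\overline X)\,h(W,\overline W).
\end{equation}
Indeed, for each unit vector $Y$ the Hermitian form $\langle\Theta(\cdot,\cdot)Y,\overline Y\rangle$ lies between $-3h$ and $3h$, and the norm of an operator is at most twice its numerical radius.

The {\em twisted connection} on $T^{1,0}M$ is given, for vector fields of type $(1,0)$, by
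\begin{equation}\label{eq-twist}
\hn_XY=\nabla_XY-T(X,Y)=\nabla_YX+[X,Y],\qquad \hn_{\overline X}Y=\nabla_{\overline X}Y .
\end{equation}
It is not a metric connection in general. Its Christoffel symbols are the transposes of those of $\nabla$, so the $(1,1)$-part of its curvature is
\begin{equation}\label{eq-twistcurv}
\widehat R(X,\overline W)Y=\Theta(Y,\overline W)X .
\end{equation}

Given a foliation, we call a form {\em horizontal} if its contraction with every vector tangent to the leaves is zero. It is {\em basic} if it is locally pulled back from a transversal. Transverse metrics and transverse vector fields are holonomy invariant objects on the transversals.

We shall use four known results.

\begin{theorem}[Bony \cite{Bony}]\label{thm-Bony}
Let $V_0,\dots,V_k$ be smooth real vector fields on a manifold, and let $v\ge0$ be a smooth function with $\sum_{j\ge1}V_j^2v+V_0v\le Cv$ for a constant $C$. Then the zero set of $v$ is invariant under the local flows of $V_1,\dots,V_k$.
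\end{theorem}

\begin{theorem}[El Kacimi-Alaoui {\cite[\S3.5]{EK}}]\label{thm-EK}
Let $\sigma$ be a transverse K\"ahler form for a foliation of complex codimension $m$ on a compact manifold. Assume that $\sigma^m$ is not the differential of a basic form. Then for every smooth real basic function $f$ there is a transverse K\"ahler form whose volume form is a constant multiple of $e^f\sigma^m$.
\end{theorem}

\begin{theorem}[Molino, Salem {\cite[Ch.~5 and App.~D]{Molino}}]\label{thm-Molino}
Consider a Riemannian foliation with a complete bundle-like metric on a simply-connected manifold. The transverse fields whose local flows lie in the closure of the holonomy pseudogroup form a finite dimensional abelian Lie algebra of transverse Killing fields. If this algebra is zero, then all leaves are closed and have finite holonomy, and the leaf space is an orbifold.
\end{theorem}

\begin{theorem}[Zimmer \cite{Zim}]\label{thm-Zimmer}
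If a countable dense subgroup $\Lambda$ of a Lie group $H$ acts amenably on $H$ by left translations, then the identity component of $H$ is solvable.
\end{theorem}

The action is amenable if there are Borel maps $p_j$ from $H$ to the probability measures on $\Lambda$ such that $\|p_j(\lambda h)-\lambda p_j(h)\|\to0$ for all $\lambda\in\Lambda$ and $h\in H$. Here the norm is the total variation.

\section{The kernel of the Ricci form}\label{sec-flow}

From now on $(M^n,g)$ is compact with nonpositive bisectional curvature. The rank of $\rho$ may vary from point to point. To remove this difficulty we use the flow
\begin{equation}\label{eq-flow}
\partial_tg_{k\bar l}=-S^p_k\,g_{p\bar l},\qquad g(0)=g .
\end{equation}
It is strictly parabolic, so it has a smooth solution on some interval $[0,\delta]$; see \cite{ST}. In this section all objects refer to $g(t)$, and $g_0$ denotes the initial metric.

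Let $D$ be the connection on endomorphism valued $(1,1)$-forms which acts by $\nabla$ on the endomorphism and by $\hn$ on the two form arguments. Put $\Delta_D=\frac12g^{k\bar l}(D_kD_{\bar l}+D_{\bar l}D_k)$. Define $\hD$ on ordinary $(1,1)$-forms in the same way from $\hn$.

\begin{lemma}\label{lem-evol}
Along \eqref{eq-flow} we have
$$\partial_t\Theta=\Delta_D\Theta+\tfrac12[S,\Theta]+Q,\qquad \partial_t\rho=\hD\rho-\tr Q,$$
where
\begin{align*}
Q(X,\overline W)={}&\sum_k[\Theta(X,\overline e_k),\Theta(e_k,\overline W)]+\sum_k\Theta\big(\Theta(X,\overline W)e_k,\overline e_k\big)\\
&-\tfrac12\Theta(PX,\overline W)-\tfrac12\Theta(X,\overline{PW}).
\end{align*}
\end{lemma}

\begin{proof}
Let $\nabla'$ be the covariant derivative acting on the endomorphism alone. The second Bianchi identity reads
$$\nabla'_i\Theta_{k\bar l}=\nabla'_k\Theta_{i\bar l},\qquad \nabla'_{\bar j}\Theta_{k\bar l}=\nabla'_{\bar l}\Theta_{k\bar j}.$$
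Since $\partial_t\Gamma^p_{ik}=-(\nabla'_iS)^p_k$, we have $\partial_t\Theta_{i\bar j}=\nabla'_{\bar j}\nabla'_iS$. By the first of the two identities,
$$\nabla'_iS=g^{k\bar l}\big(\nabla'_k\Theta_{i\bar l}-\Gamma^p_{ik}\Theta_{p\bar l}\big).$$
Apply $\nabla'_{\bar j}$, commute it with $\nabla'_k$, and use the second identity. This gives
\begin{align*}
\partial_t\Theta_{i\bar j}={}&g^{k\bar l}\big(\nabla'_k\nabla'_{\bar l}\Theta_{i\bar j}-\Gamma^p_{ik}\nabla'_{\bar l}\Theta_{p\bar j}-\overline{\Gamma^q_{jl}}\,\nabla'_k\Theta_{i\bar q}+\Gamma^p_{ik}\overline{\Gamma^q_{jl}}\,\Theta_{p\bar q}\big)\\
&+g^{k\bar l}\big([\Theta_{i\bar l},\Theta_{k\bar j}]+R_{i\bar jk}{}^p\,\Theta_{p\bar l}\big).
\end{align*}
Since $g^{k\bar l}\partial_k\overline{\Gamma^q_{jl}}=-\overline{P^q_j}$, the first line on the right equals $g^{k\bar l}D_kD_{\bar l}\Theta_{i\bar j}-\overline{P^q_j}\Theta_{i\bar q}$. By \eqref{eq-twistcurv},
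$$g^{k\bar l}(D_kD_{\bar l}-D_{\bar l}D_k)\Theta_{i\bar j}=[S,\Theta_{i\bar j}]-P^p_i\Theta_{p\bar j}+\overline{P^q_j}\Theta_{i\bar q}.$$
The equation for $\Theta$ follows, and its trace is the equation for $\rho$.
\end{proof}

We do not claim that the flow preserves the sign of the bisectional curvature. It is enough that it preserves a weak form of \eqref{eq-init}.

\begin{lemma}\label{lem-pinch}
After decreasing $\delta$, we have $|\Theta(X,\overline X)|\le3\rho(X,\overline X)$ on $[0,\delta]$. Consequently $\rho\ge0$, $\Theta(X,\cdot)=0$ for $X\in\ker\rho$, and for some constant $C$,
\begin{equation}\label{eq-super}
(\partial_t-\hD)\rho\ge-C\rho .
\end{equation}
\end{lemma}

\begin{proof}
Fix $A>0$ with $\hD g_0\le Ag_0$ on $[0,\delta]$. For $0<\eps\le e^{-A\delta}$ put $h=\rho+\eps e^{At}g_0$. These forms are bounded above independently of $\eps$. Suppose that at some point $|\Theta(X,\overline X)|\le3h(X,\overline X)$ for all $X$. Then \eqref{eq-polar} bounds both $|\Theta(X,\overline e_k)|$ and $|PX|$ by a constant times $h(X,\overline X)^{1/2}$. Each term of $Q(X,\overline X)$ is therefore bounded by a constant times $h(X,\overline X)$. So at that point
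\begin{equation}\label{eq-Q}
|Q(X,\overline X)|+3|\tr Q(X,\overline X)|\le C\,h(X,\overline X),
\end{equation}
with $C\ge1$ independent of $\eps$.

Put $\kappa(t)=2+2Ct$, and decrease $\delta$ so that $\kappa\le3$. We claim that
$$|\Theta(X,\overline X)|<\kappa\,h(X,\overline X)\qquad\text{for all } X\ne0 .$$
This holds at $t=0$ by \eqref{eq-init}. Suppose that it first fails at $(x_0,t_0)$. Then there are $X\ne0$, a unit vector $Y$ and a choice of sign such that
$$f=\kappa\,h(X,\overline X)\pm\langle\Theta(X,\overline X)Y,\overline Y\rangle$$
vanishes there. Note that $h(X,\overline X)>0$. Otherwise $\Theta(X,\overline X)=0$, so $\rho(X,\overline X)=0$, and then $h(X,\overline X)=\eps e^{At_0}g_0(X,\overline X)>0$ after all.

At time $t_0$, extend $X$ by $\hn$-parallel transport and $Y$ by $\nabla$-parallel transport along the rays of a holomorphic chart centered at $x_0$. Extend them in time by $\partial_tX=0$ and $\partial_tY=\frac12SY$. Then $Y$ has unit length, so $f\ge0$ for $t\le t_0$. The variations of $Y$ and of the metric cancel the term $\frac12[S,\Theta]$ in Lemma \ref{lem-evol}. Hence at $(x_0,t_0)$,
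\begin{align*}
0&\ge(\partial_t-g^{k\bar l}\partial_k\partial_{\bar l})f\\
&=2Ch(X,\overline X)-\kappa\tr Q(X,\overline X)\pm\langle Q(X,\overline X)Y,\overline Y\rangle+\kappa\eps e^{At_0}(Ag_0-\hD g_0)(X,\overline X)\\
&\ge Ch(X,\overline X)>0 .
\end{align*}
This contradiction proves the claim. Now let $\eps\to0$, and use \eqref{eq-polar} and \eqref{eq-Q} with $h=\rho$.
\end{proof}

\begin{proposition}\label{prop-L}
There is a subbundle $\cL\subseteq T^{1,0}M$ which is parallel for the twisted connection of $g_0$ and satisfies $\Theta(\cL,\cdot)=0$ at $t=0$. Moreover there is a smooth real function $u$ such that
$$\sigma=\rho(0)+\ii\partial\db u$$
is nonnegative and has kernel exactly $\cL$ at every point.
\end{proposition}

\begin{proof}
Consider the function $v=\rho(X,\overline X)\ge0$ on $T^{1,0}M\times(0,\delta)$. Let $V_j$ be the $\hn$-horizontal lifts of a local $g(t)$-orthonormal real frame. Up to a positive constant factor, \eqref{eq-super} has the form required in Theorem \ref{thm-Bony}, with the time derivative included in $V_0$. Every regular curve is locally tangent to a member of such a frame. Hence for each $t\in(0,\delta)$ the kernel $\cL_t$ of $\rho(t)$ is a $\hn$-parallel subbundle.

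Let $X\in\cL_t$. Then $\hD\rho(X,\cdot)=0$ because $\cL_t$ is parallel, and $Q(X,\cdot)=0$ because $\Theta(X,\cdot)=0$. So $\partial_t\rho(X,\cdot)=0$. It follows that $\cL_t$ is independent of $t$ on every open interval on which its rank is constant.

Let $(a,b)$ be such an interval, with $b<\delta$ and kernel $\cL$. We show that the rank of $\rho$ does not drop at $b$. By continuity, $\cL$ is still parallel and contained in $\ker\rho$ at time $b$. So \eqref{eq-super} holds on the bundle $T^{1,0}M/\cL$ for $t\in(a,b]$. Fix a metric $h_0$ on this bundle and a time $a'\in(a,b)$. For large $A'$, the form $\eps e^{-A't}h_0$ is a strict subsolution of \eqref{eq-super} on $[a',b]$. For small $\eps$ it is less than $\rho$ at time $a'$. The first contact argument used above shows that it stays less than $\rho$ up to time $b$.

Now put $m=\limsup_{t\to0^+}\operatorname{rank}\rho(t)$, and decrease $\delta$ so that the rank is at most $m$ on $(0,\delta)$. The set of times at which it equals $m$ is open and accumulates at $0$. We have just seen that each of its components extends to $\delta$, so this set is all of $(0,\delta)$. Hence $\cL=\cL_t$ is independent of $t$. Letting $t\to0$ gives the first assertion. For the second, take $\sigma=\rho(\delta/2)$ and $u=\log(\det g(\delta/2)/\det g_0)$.
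\end{proof}

\section{Proof of Theorem \ref{thm-split}}\label{sec-split}

We now return to the original metric $g$. Let $\cL$, $\sigma$, $u$ be as in Proposition \ref{prop-L}, and let $\cN=\cL^\perp$. Write $s$ for the rank of $\cL$ and $m=n-s$.

Since the $(0,1)$-part of $\hn$ is $\db$, the subbundle $\cL$ is holomorphic. It is integrable because it is the kernel of the closed form $\sigma$, and $\sigma$ is a transverse K\"ahler form. We use foliated holomorphic coordinates $(z^a,w^\mu)$, with leaves given by $z=\text{const}$. Let
$$X_a=\partial_a+x_a^\mu\,\partial_\mu$$
be the lift of $\partial/\partial z^a$ to $\cN$.

\begin{lemma}\label{lem-leaf}
Along each leaf, the connection $\nabla$ is flat, it preserves $\cL$ and $\cN$, and the fields $X_a$ are parallel. In particular, the leaves are Chern flat and $g|_\cN$ is a transverse metric.
\end{lemma}

\begin{proof}
Flatness follows from $\Theta(\cL,\cdot)=0$. Let $Y$ be a section of $\cL$. Since $\cL$ is $\hn$-parallel, \eqref{eq-twist} gives
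\begin{equation}\label{eq-bott}
\nabla_YX+[X,Y]\in\cL\qquad\text{for every $(1,0)$ vector field } X .
\end{equation}
Taking $X$ in $\cL$, we see that $\nabla_Y$ preserves $\cL$. So does $\nabla_{\overline Y}$, as $\cL$ is holomorphic. Hence both preserve $\cN$. Finally, $\nabla_YX_a\in\cL$ by \eqref{eq-bott}, and $\nabla_{\overline Y}X_a=\overline Y(x_a^\mu)\partial_\mu\in\cL$. Both also lie in $\cN$, so they vanish.
\end{proof}

The subbundle $\cL$ carries two connections, namely $\hn$ and the Chern connection of $g|_\cL$. The latter is the orthogonal projection of $\nabla$. On $\det\cL$ they differ by the $(1,0)$-form
$$\theta(X)=\tr_{\cL}\big(Y\mapsto T(X,Y)^{\cL}\big),$$
where the superscript denotes orthogonal projection. By \eqref{eq-twistcurv}, the curvature of $\hn$ on $\cL$ has no $(1,1)$-part. So the Chern curvature of $\det\cL$ is $\db\theta$. Put $\alpha=-\ii\,\db\theta$. For a unitary frame $\{e_\mu\}$ of $\cL$, the Gauss equation gives
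\begin{equation}\label{eq-gauss}
\alpha(X,\overline X)=\sum_\mu\Big(\big|(\nabla_Xe_\mu)^{\cN}\big|^2-R_{X\overline Xe_\mu\overline e_\mu}\Big)\ge0 .
\end{equation}
By Lemma \ref{lem-leaf}, $\alpha$ vanishes on $\cL$.

Let $\omega_\cL$ be the K\"ahler form of $g|_\cL$, extended by zero on $\cN$.

\begin{lemma}\label{lem-key}
We have $\theta=0$. Consequently $\cL$ and $\cN$ are $\nabla$-parallel, $\Theta(\cdot,\cdot)Y=0$ for $Y\in\cL$, and
\begin{equation}\label{eq-stokes}
\beta\wedge d(\omega_\cL^s)=0\qquad\text{for every horizontal $(2m-1)$-form }\beta .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $s\ge1$. We first show that $\theta$ vanishes on $\cL$. On a leaf, $\theta$ is the trace of the torsion of the induced metric, so there $\partial\omega^{s-1}=\theta\wedge\omega^{s-1}$. Also $\db\theta=0$ on the leaf. Wedging with $\sigma^m$ retains only the leafwise components of a form, so
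$$0=\int_M\ii\partial\db(\omega^{s-1})\wedge\sigma^m=\int_M\ii\,\theta\wedge\overline\theta\wedge\omega^{s-1}\wedge\sigma^m .$$
Thus $\theta$ is horizontal. If $m=0$ we are done, so let $m\ge1$.

Next we compute $\theta(X_a)$. Let $h=(g_{\mu\bar\nu})$ be the matrix of the leaf metric. In the frame $\partial_1\wedge\dots\wedge\partial_s$ of $\det\cL$, the Chern connection form is $\partial\log\det h$. By \eqref{eq-twist} and Lemma \ref{lem-leaf},
$$\hn_{X_a}\partial_\mu=[X_a,\partial_\mu]=-(\partial_\mu x_a^\nu)\,\partial_\nu .$$
Therefore
$$\theta(X_a)=X_a\log\det h+\partial_\mu x_a^\mu .$$
This is the factor by which the Lie derivative along $X_a$ acts on the volume form of the leaves. Since $\iota_{X_a}\omega_\cL=0$, we get $\iota_{X_a}d(\omega_\cL^s)=\theta(X_a)\,\omega_\cL^s$ on each leaf, together with the conjugate identity. Hence for every horizontal $(2m-1)$-form $\beta$,
\begin{equation}\label{eq-mean}
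\beta\wedge d(\omega_\cL^s)=\beta\wedge(\theta+\overline\theta)\wedge\omega_\cL^s .
\end{equation}
Take $\beta=\theta\wedge\sigma^{m-1}$. Stokes' theorem for $\beta\wedge\omega_\cL^s$ gives
$$\int_M\db\theta\wedge\sigma^{m-1}\wedge\omega_\cL^s=\int_M\theta\wedge\overline\theta\wedge\sigma^{m-1}\wedge\omega_\cL^s,$$
which we rewrite as
$$\int_M\big(\alpha+\ii\,\theta\wedge\overline\theta\big)\wedge\sigma^{m-1}\wedge\omega_\cL^s=0 .$$
Both terms are nonnegative by \eqref{eq-gauss}. So $\theta=0$, and hence $\alpha=0$.

Every term in \eqref{eq-gauss} must now vanish. So $\cL$ is parallel, and so is its orthogonal complement. Moreover $\Theta(X,\overline X)$ is a nonpositive operator with zero trace on $\cL$, so it annihilates $\cL$. Polarization gives $\Theta(\cdot,\cdot)Y=0$ for $Y\in\cL$. Finally, \eqref{eq-stokes} follows from \eqref{eq-mean}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-split}}]
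Being parallel, $\cN$ is holomorphic, and so are the fields $X_a$. For $Y$ in $\cL$ we have $T(X,Y)=\nabla_XY-\hn_XY\in\cL$. Together with Proposition \ref{prop-L} and Lemma \ref{lem-key}, this proves (i).

To prove (ii), let $\widetilde L$ be the universal cover of a leaf. It is complete and has a parallel unitary frame $\{Y_\mu\}$. Each $Y_\mu$ is holomorphic and of constant length, so it generates a holomorphic action of $\mathbb C$. By Liouville's theorem along the orbits, {\it every bounded pluriharmonic function on $\widetilde L$ is constant.}

Since $\cL$ is flat, near any point of the leaf the $Y_\mu$ extend to a parallel frame of $\cL$ on an open set of $M$. By (i) and Lemma \ref{lem-leaf} we can write
$$[Y_\mu,Y_\nu]=-T(Y_\mu,Y_\nu)=c^\lambda_{\mu\nu}Y_\lambda,\qquad [X_a,Y_\mu]=-T(X_a,Y_\mu)=b^\lambda_{a\mu}Y_\lambda .$$
The coefficients are holomorphic. The $X_a$ continue along $\widetilde L$ as parallel sections, so the coefficients continue as bounded holomorphic functions on $\widetilde L$. They are therefore constant along each leaf. It follows that $\widetilde L$ is a complex Lie group with a left-invariant metric. It is unimodular because $\theta=0$.

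The Jacobi identity for $X_a,Y_\mu,Y_\nu$ reads
$$\partial_ac=c(b_a\cdot,\cdot)+c(\cdot,b_a\cdot)-b_a\,c(\cdot,\cdot).$$
So along any path in a transversal, the bracket $c$ stays in one $\mathsf{GL}(s,\mathbb C)$-orbit. As $M$ is connected, the group does not depend on the leaf. This proves (ii).

The transverse metric $g|_\cN$ has matrix $\langle X_a,\overline X_b\rangle$ in the holomorphic frame $\{X_a\}$ of the parallel bundle $\cN$. Its curvature is thus the restriction of $R$, which is nonpositive. Since $\cL$ is flat, its first Chern Ricci form is $-\rho$.

The function $u$ is bounded, and it is pluriharmonic along the leaves because $\sigma$ and $\rho$ vanish there. So $u$ is basic, and $\sigma^m-\rho^m$ is the differential of a basic form. By \eqref{eq-stokes},
$$\int_M\rho^m\wedge\omega_\cL^s=\int_M\sigma^m\wedge\omega_\cL^s>0 .$$
Hence $\rho$ has rank $m$ somewhere. As it vanishes on $\cL$, we get $m=r$.

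The same integral shows that $\sigma^m$ is not the differential of a basic form. Let $\omega_\cN=\omega-\omega_\cL$. By Theorem \ref{thm-EK}, there is a transverse K\"ahler form $\widehat\omega$ whose volume form is a constant multiple of $e^u\omega_\cN^m$. Its Ricci form is
\begin{equation}\label{eq-ric}
\operatorname{Ric}(\widehat\omega)=-\rho-\ii\partial\db u=-\sigma .
\end{equation}
This proves (iii).
\end{proof}

\section{The space of leaves}\label{sec-leaf}

In this section we prove Theorems \ref{thm-cover} and \ref{thm-solv}. Both are immediate when $r=0$, so we assume $r\ge1$. Write $\Pi=\pi_1(M)$, and lift the foliation and the transverse metric $\widehat\omega$ to $\tM$.

\begin{lemma}\label{lem-abelian}
Let $\mathfrak a$ be a finite dimensional abelian Lie algebra of transverse, real holomorphic, $\widehat\omega$-Killing fields on $\tM$. If $\mathfrak a$ is normalized by $\Pi$, then $\mathfrak a=0$.
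\end{lemma}

\begin{proof}
Suppose that $\mathfrak a$ has a basis $V_j=Z_j+\overline Z_j$, $1\le j\le k$, with $k\ge1$. We work on a transversal, near a point $p$ where the pointwise span of $\mathfrak a$ has maximal dimension.

Let $V\in\mathfrak a$ vanish at $p$, and let $A$ be its linearization there. As $\mathfrak a$ is abelian, $A$ annihilates the span of $\mathfrak a$ at $p$. As the span has locally constant dimension, it also contains the image of $A$. Since $A$ is skew-symmetric, $A=0$, and so the Killing field $V$ is zero. Thus the $V_j$ are linearly independent at $p$.

Let $\mu_j$ be the divergence of $Z_j$ with respect to $\widehat\omega^r$. It is purely imaginary because $V_j$ preserves the volume. By \eqref{eq-ric}, $\overline Z_i\mu_j=\sigma(Z_j,\overline Z_i)$. The flow of $V_i$ preserves $Z_j$ and the volume, so
$$0=V_i\mu_j=\sigma(Z_j,\overline Z_i)-\overline{\sigma(Z_j,\overline Z_i)} .$$
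The Gram matrix of the $Z_j$ with respect to $\sigma$ is therefore real. So it is a positive multiple of the Gram matrix of the $V_j$, which is nonsingular at $p$. Hence the holomorphic transverse polyvector field $\xi=Z_1\wedge\dots\wedge Z_k$ is not identically zero.

Put $\psi=\log|\xi|^2_{\widehat\omega}$. Locally, $\psi$ is the sum of a smooth function and a plurisubharmonic one. The Ricci curvature of $\widehat\omega$ has a negative upper bound, so the Bochner formula gives
$$\ii\partial\db\psi\wedge\widehat\omega^{r-1}\ge c\,\widehat\omega^r$$
in the sense of currents, with $c>0$. Each element of $\Pi$ multiplies $\xi$ by a constant. So $\db\psi$ descends to a horizontal form on $M$ with integrable coefficients. By \eqref{eq-stokes} and Stokes' theorem,
$$0=\int_M\ii\partial\db\psi\wedge\widehat\omega^{r-1}\wedge\omega_\cL^s\ge c\int_M\widehat\omega^r\wedge\omega_\cL^s>0 .$$
This is a contradiction.
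\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-cover}}]
The form $\omega_\cL+\widehat\omega$ defines a complete bundle-like metric on $\tM$. The algebra given by Theorem \ref{thm-Molino} is canonically attached to the foliation, so it is normalized by $\Pi$. Its flows are limits of holonomy maps, hence holomorphic. By Lemma \ref{lem-abelian} it is zero. So the leaves are closed with finite holonomy, and the leaf space $N$ is a complex orbifold. The metric $\widehat\omega$ on $N$ is complete and has negative Ricci curvature.

Let $L$ be a leaf with holonomy group $K$ and holonomy cover $F$. Choose holomorphic coordinates on a small transverse ball $U$ in which $K$ acts linearly. Lift the rays of $U$ to curves tangent to $\cN$, starting from the points of $F$. These curves have bounded speed, so they exist for the required time. They identify a saturated tubular neighborhood of $L$ with $(U\times F)/K$. The identification is holomorphic because the fields $X_a$ are holomorphic. Thus $\Phi:\tM\to N$ is a Seifert fibration.

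Let $H$ be the closure of the image of $\Pi$ in the isometry group of $N$. It is a Lie group acting properly and holomorphically. If its Lie algebra had a nonzero radical, the last nonzero term of the derived series of the radical would contradict Lemma \ref{lem-abelian}. So this Lie algebra is semisimple.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-solv}}]
Let $\Lambda$ be the image of $\Pi$ in $H$. We show that $\Lambda$ acts amenably on $H$.

Fix $b\in N$. Give the Lie algebra $\mathfrak g$ of $G$ the inner product coming from the leaf $\Phi^{-1}(b)$, and let $K_0$ be the compact group of its unitary automorphisms. Since $G$ is solvable, $G\rtimes K_0$ is amenable. So there are $K_0$-invariant probability measures $f_j$ on $G$ with $\|a f_j-f_j\|\to0$ for each $a\in G$.

For $x\in\tM$, let $I_x$ be the set of unitary Lie algebra isomorphisms from $\mathfrak g$ to $(\cL_x,-T)$. It is nonempty for $x\in\Phi^{-1}(\Lambda b)$. By compactness of the unitary group, it is also nonempty on the closure $\Phi^{-1}(Hb)$ of this set. Each element of $I_x$ determines an isometric covering map from $G$ to the leaf through $x$, sending the identity to $x$. Let $\nu_j^x$ be the image of $f_j$ under this map. It does not depend on the element chosen, because $f_j$ is $K_0$-invariant. Hence
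$$\nu_j^{\gamma x}=\gamma\nu_j^x\quad(\gamma\in\Pi),\qquad \|\nu_j^x-\nu_j^y\|\to0\quad\text{if }\Phi(x)=\Phi(y).$$

Choose a Borel fundamental domain $\Omega$ for $\Pi$ in $\tM$, and a Borel map $\tau:H\to\tM$ with $\Phi(\tau(h))=hb$. Define a probability measure $p_j(h)$ on $\Pi$ by
$$p_j(h)(\gamma)=\nu_j^{\tau(h)}(\gamma\Omega).$$
The points $\tau(\gamma h)$ and $\gamma\tau(h)$ lie on the same leaf. So $\|p_j(\gamma h)-\gamma p_j(h)\|\to0$. Pushing these measures forward to $\Lambda$ proves amenability.

By Theorem \ref{thm-Zimmer}, the identity component of $H$ is solvable. It is also semisimple, so it is trivial. Hence $\Lambda$ acts properly discontinuously on $N$. Its orbits are closed, so the leaves in $M$ are closed, and therefore compact. Their holonomy groups are the finite local groups of the compact orbifold $B=\Lambda\backslash N$. As in the previous proof, $M\to B$ is a Seifert fibration. By \eqref{eq-ric} the canonical bundle of $B$ is positive. So it is ample, and $B$ is projective, by Baily's embedding theorem \cite{Baily}.
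\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
If $r=0$, then $M$ is Chern flat and we take $B$ to be a point. If $r\ge1$ and $n\le3$, then $\dim G\le2$, so $G$ is solvable.

Now suppose that $M$ has a K\"ahler form $\omega_0$ and that $s\ge2$. On a leaf, let $\{\varphi_\mu\}$ be a local parallel unitary coframe. The $\varphi_\mu$ are holomorphic, so on the leaf
\begin{equation}\label{eq-ddbar}
\ii\partial\db\omega=\sum_\mu d\varphi_\mu\wedge\overline{d\varphi_\mu}\ge0 .
\end{equation}
But $\int_M\ii\partial\db\omega\wedge\omega_0^{s-2}\wedge\sigma^r=0$. Hence every $d\varphi_\mu$ vanishes and $G$ is abelian. In each case Theorem \ref{thm-solv} applies.
\end{proof}

\section{Examples}\label{sec-ex}

We first show that $\cN$ can fail to be integrable. Let $E=\mathbb C/\mathbb Z[\ii]$, and let $Y$ be the product of the Iwasawa threefold with $E$. It is an elliptic bundle over $E^3$. It has a holomorphic coframe $dz_1,dz_2,dz_3,\varphi$ with $d\varphi=-dz_1\wedge dz_2$. The metric which makes this coframe unitary is Chern flat.

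Let $B\subset E^3$ be a smooth ample surface, and let $M^3\subset Y$ be its preimage. The induced metric on $M$ has nonpositive bisectional curvature. Here $r=2$, the leaves of $\cL$ are the elliptic fibers, and $\cN=\ker\varphi$. By the Lefschetz theorem, $dz_1\wedge dz_2$ does not vanish identically on $B$. So $\cN$ is not integrable, and the metric is not a local product.

The second example shows that the leaves need not be compact.

\begin{proof}[{\bf Proof of Proposition \ref{prop-ex}}]
Let $\Pi$ be a torsion-free irreducible cocompact lattice in $\mathsf{SL}(2,\mathbb R)\times\mathsf{SL}(2,\mathbb C)$. Such lattices arise from a quaternion division algebra over a cubic field with exactly one real place, split at that place. Let $\mathbb H$ be the upper half plane, and put
$$M^4=\Pi\backslash\big(\mathbb H\times\mathsf{SL}(2,\mathbb C)\big).$$
The product of the Poincar\'e metric with a left-invariant Hermitian metric descends to $M$ and has nonpositive bisectional curvature. Here $G=\mathsf{SL}(2,\mathbb C)$. Every leaf is dense, because $\Pi$ has dense projection to $\mathsf{SL}(2,\mathbb R)$. All finite covers of $M$ are of the same form, so it suffices to consider $M$ itself.

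The universal cover has nonconstant bounded holomorphic functions, so it is not a complex Lie group. By Boothby's theorem, $M$ has no Chern flat metric.

Let $f$ be a holomorphic map from $M$ to a projective space with Fubini--Study form $\omega_{FS}$. Then
$$\int_Mf^*\omega_{FS}\wedge\ii\partial\db\omega\wedge\rho=0 .$$
The bracket $\Lambda^2\mathfrak g\to\mathfrak g$ is an isomorphism, so the form \eqref{eq-ddbar} is strictly positive on the leaves. Hence $f^*\omega_{FS}$ vanishes on them. So $f$ is constant on a dense leaf, and therefore constant.
\end{proof}

\end{document}
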